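\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\Dball}{\mathbb D}
\newcommand{\ind}{\mathbf 1}

\title{Near-Perfect Codes for Any Numbers of Row and Column Deletions over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(t_r,t_c)$-criss-cross deletion removes $t_r$ rows and $t_c$ columns from a $q$-ary $n\times n$ array. Sphere packing limits a code for this error to about $q^{(n-t_r)(n-t_c)}/B$ codewords, where $B=\binom n{t_r}\binom n{t_c}$, while the greedy bound has $B^2$ in the denominator. We show that sphere packing gives the right answer over large alphabets, even when a constant fraction of the rows and columns is deleted. Let $t=\max\{t_r,t_c\}\le(1-\eta)n$ for a fixed $\eta>0$. If $\log q=\omega(t\log n)$, our codes are within a factor $(8+o(1))\sqrt{t_rt_c}$ of the bound, and within a factor $1+o(1)$ when $t=o(\sqrt n)$. For fixed $t_r$ and $t_c$, this determines the constant term of the minimum redundancy for every superpolynomial $q$. Entries of $n^{o(1)}$ bits suffice to come within a factor $2^{o(n)}$, which determines the second-order term for a constant fraction of deletions. Analogous results hold for ordinary deletion-correcting codes whose symbols are $n$ times longer. Decoding takes polynomial time, with an exponent independent of $t$. Square arrays over a fixed alphabet are not covered.
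\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{D}{ata} stored as an array can lose entire rows and columns, as in models of racetrack memories and two-dimensional barcodes~\cite{bitar2021,chee2021}. If the missing lines are known, the receiver faces an erasure problem. If the remaining lines close up, the receiver must also work out where the losses occurred. The basic question is how much redundancy this additional task requires.

The criss-cross deletion model is due to Bitar et al.~\cite{bitar2021}. In this model, $t_r$ rows and $t_c$ columns are removed from a $q$-ary $n\times n$ array. Write $k_r=n-t_r$, $k_c=n-t_c$, and $B=\binom n{t_r}\binom n{t_c}$. Restoring the lost entries requires $n^2-k_rk_c$ redundant symbols. A typical array has $B$ different outputs, so sphere packing asks for $\log B$ further bits. The greedy argument produces codes that spend $2\log B$ further bits.

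For fixed $q$, $t_r$, and $t_c$, these two bounds were established by Sun and Ge~\cite{sun2026}, and earlier constructions for several deletions appear in~\cite{chee2021,welter2022}. For $(t_r,t_c)=(1,1)$, Li, Sun, and Ge~\cite{li2026} recently closed the gap, including the constant term. Liu et al.~\cite{liu2026} gave an encoder for this case that is within an additive constant of optimal when $q=\Omega(n)$. The authors of~\cite{li2026} asked for the constant term for general fixed $t_r$ and $t_c$.

The same factor of two appears in one dimension, where it goes back to Levenshtein~\cite{levenshtein1966}. For fixed alphabets and fixed $t\ge2$, En Gad~\cite{engad2026} lowered the coefficient of $\log n$ from $2t$ to $2t-1$, against the lower bound $t$. For a constant fraction of deletions, synchronization strings~\cite{haeupler2021} attain the leading term of the redundancy over large alphabets, but they do not determine the cost of locating the deletions. The closest result to ours is that of Kong, Tamo, and Wei~\cite{kong2024}. They used hypergraph matchings to show that sphere packing is asymptotically tight when $n$ is fixed and the alphabet grows. Their hypergraph has edges of size about $\binom nt$, and the matching theorem they use requires this size to stay bounded.

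In this paper, we give an algebraic construction that meets the sphere-packing bound while $n$ and the numbers of deletions grow. Write the minimum redundancy, in $q$-ary symbols, as
\begin{equation}\label{eq:gap}
n^2-k_rk_c+\log_qB+\frac{\Gamma}{\log q},
\end{equation}
so that $\Gamma$ is the gap to the sphere-packing bound in bits. The greedy argument gives $\Gamma\le\log B$, a bound of order $n$ for a constant fraction of deletions. Let $t=\max\{t_r,t_c\}\le(1-\eta)n$. Our main result, Theorem~\ref{thm:main}, states that $\Gamma\ge-o(1)$ and
\[
\Gamma\le
\begin{cases}
o(1), & \text{if }\log q=\omega(t\log n)\text{ and }t=o(\sqrt n),\\
\frac12\log(64\,t_rt_c)+o(1), & \text{if }\log q=\omega(t\log n),\\
o(n), & \text{if }\log q\ge2^{6\sqrt{\log n}}.
\end{cases}
\]
The first line determines the constant term for all fixed $t_r,t_c$ when $q=n^{\omega(1)}$. Polynomial alphabets suffice for any prescribed accuracy. The other two lines show that locating a constant fraction of deletions costs $(1+o(1))\log B$ bits. Theorem~\ref{thm:oned} gives the corresponding results for sequences. It applies in particular to row deletions in slightly rectangular arrays over any fixed alphabet. We do not settle the question of~\cite{li2026} in its original setting of square arrays over a fixed alphabet.

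The construction rests on one observation. Let every symbol carry a label and the values of $n$ polynomials at that label. Perturb the value of the $i$th polynomial in the $i$th symbol only. The receiver can interpolate from the surviving symbols without knowing their positions, and the $i$th interpolant is affected by the perturbation exactly when position $i$ survives. Thus each position has its own test for deletion. The perturbations carry information, and we tune the tests so that they consume only the redundancy required by sphere packing. Using the data as evaluation points is an idea known from the fuzzy vault of Juels and Sudan~\cite{juels2006}. The tuning uses a point set with a tangent line at each point. Such sets are familiar from Hermitian varieties and from work on Nikodym sets~\cite{lund2018,hunter2026}, and we prove the variant that we need.

Section~\ref{sec:pre} fixes the notation and collects three standard facts. Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:general} and~\ref{sec:perfect} construct codes for sequences, and Section~\ref{sec:array} turns them into criss-cross codes. Section~\ref{sec:conclusion} lists the remaining questions.

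\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Let $[i:j]=\{i,i+1,\ldots,j\}$ and $\Sigma_q=[0:q-1]$. Logarithms without a subscript have base two, and $H$ is the binary entropy function. For a sequence $\bm x$ and a set $S$ of positions, $\bm x_S$ is the subsequence on $S$. Likewise, $\bm X_{S,T}$ is the subarray of $\bm X$ on the rows $S$ and the columns $T$. For a vector space $\V$ over a field $\F$, we write $\V[z]_{<k}$ for the polynomials of degree less than $k$ with coefficients in $\V$. They are evaluated at points of $\F$.

Asymptotic statements refer to $n\to\infty$. The alphabet sizes and the numbers of deletions may depend on $n$. The number $\eta\in(0,1)$ is fixed, and implied constants may depend on it.

\subsection{Error Models and Codes}
The deletion ball of $\bm X\in\Sigma_q^{n\times n}$ is
\[
\Dball_{t_r,t_c}(\bm X)=\{\bm X_{S,T}:S,T\subseteq[1:n],\ |S|=k_r,\ |T|=k_c\}.
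\]
For $\bm x\in\Sigma_Q^n$ and $k=n-t$, it is $\Dball_t(\bm x)=\{\bm x_S:|S|=k\}$.

\begin{definition}
A set of arrays is a $(t_r,t_c)$-criss-cross deletion-correcting code if its members have pairwise disjoint deletion balls. A $t$-deletion-correcting code is a set of sequences with the same property. Such a code $\mathcal D$ is \emph{locating} if $\bm x_S$ determines both $\bm x\in\mathcal D$ and $S$ whenever $|S|=n-t$.
\end{definition}

Let $A_q(n,t_r,t_c)$ and $A_Q(n,t)$ be the largest sizes of criss-cross deletion-correcting codes and $t$-deletion-correcting codes, respectively. We set
\[
\Gamma_q(n,t_r,t_c)=\log\frac{q^{k_rk_c}}{\binom n{t_r}\binom n{t_c}A_q(n,t_r,t_c)},
\qquad
\Gamma_Q(n,t)=\log\frac{Q^{k}}{\binom ntA_Q(n,t)}.
\]
The redundancy of an array code $\mathcal C$ is $n^2-\log_q|\mathcal C|$, so the first quantity is the $\Gamma$ of~\eqref{eq:gap}.

\subsection{Useful Tools}
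The first fact is Lagrange's formula.

\begin{lemma}\label{lem:lagrange}
Let $\ell_j\in\F$, $j\in S$, be $k$ distinct points and let $\bm y_j\in\V$. There is a unique $f\in\V[z]_{<k}$ with $f(\ell_j)=\bm y_j$ for all $j\in S$. Its coefficient of $z^{k-1}$ is $\sum_{j\in S}\mu_j\bm y_j$, where $\mu_j=\prod_{j'\in S\setminus\{j\}}(\ell_j-\ell_{j'})^{-1}\ne0$.
\end{lemma}

The next lemma follows from Ingham's bound on gaps between primes~\cite{ingham1937}. It allows us to work with arbitrary alphabet sizes.

\begin{lemma}\label{lem:prime}
There is an integer $x_0\ge16$ such that, for every $x\ge x_0$, both $[x-x^{2/3},x]$ and $[x,x+x^{2/3}]$ contain a prime.
\end{lemma}

\begin{lemma}[{\cite[Ch.~10, Lemma~7]{macwilliams1977}}]\label{lem:binom}
If $1\le t\le n-1$ and $k=n-t$, then $\binom nt\,t^tk^k/n^n\ge\sqrt{n/(8tk)}\ge1/\sqrt{8t}$.
\end{lemma}

\section{A Sphere-Packing Type Lower Bound}\label{sec:lower}
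We adapt the argument that was given in~\cite{li2026} for one row and one column. A codeword with a small ball is charged to an exceptional output, and exceptional outputs are rare.

\begin{definition}
A $k_r\times k_c$ array is \emph{exceptional} if two of its rows have a common subsequence of length $\lfloor k_c/2\rfloor$, or two of its columns have a common subsequence of length $\lfloor k_r/2\rfloor$.
\end{definition}

\begin{lemma}\label{lem:exceptional}
Let $k_r,k_c\ge2$. If $|\Dball_{t_r,t_c}(\bm X)|<B$, then $\Dball_{t_r,t_c}(\bm X)$ contains an exceptional array.
\end{lemma}
\begin{IEEEproof}
We have $\bm X_{S,T}=\bm X_{S',T'}$ for two distinct pairs $(S,T)$ and $(S',T')$. By symmetry, assume $S\ne S'$. Then there are $i\ne i'$ such that row $i$ restricted to $T$ equals row $i'$ restricted to $T'$. Choose $k_c$ columns that include the first $\lfloor k_c/2\rfloor$ elements of $T$ and the first $\lfloor k_c/2\rfloor$ elements of $T'$. Choose $k_r$ rows that include $i$ and $i'$. The resulting subarray is exceptional.
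\end{IEEEproof}

\begin{theorem}\label{thm:lower}
For $k_r,k_c,k\ge2$,
\begin{align}
A_q(n,t_r,t_c)&\le q^{k_rk_c}\left(\frac1B+\frac{k_r^24^{k_c}}{q^{\lfloor k_c/2\rfloor}}+\frac{k_c^24^{k_r}}{q^{\lfloor k_r/2\rfloor}}\right),\label{eq:lower2}\\
A_Q(n,t)&\le Q^k\left(\binom nt^{-1}+\frac{k^2}Q\right).\label{eq:lower1}
\end{align}
\end{theorem}
\begin{IEEEproof}
The balls of the codewords are disjoint, so at most $q^{k_rk_c}/B$ of them have size $B$. By Lemma~\ref{lem:exceptional}, the number of remaining codewords is at most the number of exceptional arrays. Two rows can be chosen in at most $k_r^2$ ways, and the positions of their common subsequence in at most $4^{k_c}$ ways. Then $\lfloor k_c/2\rfloor$ entries of the second row are determined by the first. Columns are counted in the same way, and~\eqref{eq:lower2} follows.

A sequence with distinct symbols has $\binom nt$ outputs. Every other sequence has an output with a repeated symbol, and there are at most $k^2Q^{k-1}$ such outputs. This gives~\eqref{eq:lower1}.
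\end{IEEEproof}

\begin{corollary}\label{cor:lower}
Let $t_r,t_c,t\le(1-\eta)n$. If $q\ge2^{10/\eta}$, then $\Gamma_q(n,t_r,t_c)\ge-o(1)$. If $Q\ge4^n$, then $\Gamma_Q(n,t)\ge-o(1)$.
\end{corollary}
\begin{IEEEproof}
Since $B\le4^n$, the ratio of the last two terms in~\eqref{eq:lower2} to the first is at most $2n^216^nq^{-\lfloor\eta n/2\rfloor}=O(n^22^{-n})$. The corresponding ratio in~\eqref{eq:lower1} is at most $n^22^n/Q$.
\end{IEEEproof}

\section{Construction of Codes for Any Number of Deletions}\label{sec:general}
In this section, we construct locating codes for sequences. Throughout, $1\le t\le n-1$ and $k=n-t$.

A simplified version explains the design. Give the symbols distinct labels $\ell_1,\ldots,\ell_n$ in a field $\F$. For each $i$, choose a polynomial $f_i$ of degree less than $k-1$ and a nonzero $u_i\in\F$. Let symbol $j$ store $f_i(\ell_j)+u_i\ind_{\{j=i\}}$ for all $i$. Interpolating the $i$th stored value from any $k$ symbols gives a polynomial whose coefficient of $z^{k-1}$ is $\mu_iu_i\ne0$ if symbol $i$ is present, and zero otherwise. This reveals the deleted positions. However, each deletion destroys one $u_i$, and restoring it costs about $\log|\F|$ bits. We can afford only about $\log(n/t)$ bits. We therefore replace the value zero by a set of values whose density is about $t/n$, so that the outcome ``deleted'' also carries information.

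\subsection{Code Construction}
We begin with a set from which a perturbation escapes for every nonzero multiplier $\mu$.

\begin{lemma}\label{lem:tangent}
Let $\rho$ be a prime power and $D\ge2$. Set $\F=\F_{\rho^D}$, $W=D2^{D-1}$, and $\V=\F^W$. There are a set $\mathcal H\subset\V$ of size $|\V|/\rho$ and a map $\bm u:\mathcal H\times\F_\rho^*\to\V$ such that, for every $\mu\in\F^*$,
\begin{equation}\label{eq:tangent}
(\bm h,\lambda)\longmapsto\bm h+\mu\,\bm u(\bm h,\lambda)
\end{equation}
is a bijection from $\mathcal H\times\F_\rho^*$ onto $\V\setminus\mathcal H$. Membership in $\mathcal H$, the map $\bm u$, and the inverse of~\eqref{eq:tangent} can be computed in time polynomial in $\log|\V|$.
\end{lemma}
\begin{IEEEproof}
Let $J=[0:D-1]$. Index the $W$ coordinates by the pairs $(I,j)$ with $j\in I\subseteq J$. Write $v^{[j]}=v^{\rho^j}$, and let $\Tr$ and $\Nm$ be the trace and the norm from $\F$ to $\F_\rho$. Define
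\[
G(\bm v)=\sum_{\varnothing\ne I\subseteq J}\ \prod_{j\in I}v_{I,j}^{[j]},
\qquad
\mathcal H=\{\bm v\in\V:\Tr G(\bm v)=0\}.
\]
The coordinate $v_{\{0\},0}$ occurs in $G$ only as a separate summand, so $|\mathcal H|=|\V|/\rho$. Since $v\mapsto v^{[j]}$ is a field automorphism, for all $\bm h,\bm u\in\V$ we have
\[
G(\bm h+\mu\bm u)=G(\bm h)+\sum_{\varnothing\ne T\subseteq J}c_T\prod_{j\in T}\mu^{[j]},
\qquad
c_T=\sum_{T\subseteq I\subseteq J}\ \prod_{j\in T}u_{I,j}^{[j]}\prod_{j\in I\setminus T}h_{I,j}^{[j]}.
\]
Fix $\theta\in\F$ with $\Tr\theta=1$. Given $(\bm h,\lambda)$, set $u_{T,j}=1$ for all $j\ne\min T$. The summand of $c_T$ with $I=T$ is then $u_{T,\min T}^{[\min T]}$, and the other summands involve only coordinates indexed by proper supersets of $T$. Proceeding in decreasing order of $|T|$, we can therefore choose $u_{T,\min T}$ so that $c_J=\lambda\theta$ and $c_T=0$ for $T\ne J$. This defines $\bm u(\bm h,\lambda)$. By induction, its coordinates indexed by $T$ depend only on $\lambda$ and on the coordinates of $\bm h$ indexed by proper supersets of $T$.

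Let $\bm v=\bm h+\mu\bm u(\bm h,\lambda)$ with $\bm h\in\mathcal H$. Then $\Tr G(\bm v)=\Nm(\mu)\lambda\ne0$. Hence $\bm v\notin\mathcal H$, and $\bm v$ and $\mu$ determine $\lambda$. In decreasing order of $|T|$, we can next compute the coordinates of $\bm u$ indexed by $T$ and subtract their multiples by $\mu$ from $\bm v$. This recovers $\bm h$. Thus~\eqref{eq:tangent} is injective, and it is onto because both sets have size $(1-1/\rho)|\V|$. All these computations use a number of field operations polynomial in $W$ and $\log\rho$.
\end{IEEEproof}

Fix $\rho,D,\F,\V,\mathcal H$, and $\bm u$ as in the lemma. Let $K\ge2$ and $1\le m\le M$ be integers, and assume that
\begin{equation}\label{eq:param}
|\F|\ge Kn^2,\qquad Q\ge x_0|\V|^{2nM}.
\end{equation}
The parameter $K$ controls the rounding losses. Each position will have $M$ levels of tests, of which the first $m$ are active. Let $\mathcal W\subseteq\F_\rho^m$ be a nonempty set of vectors, each having at least one zero coordinate. For $\bm w\in\mathcal W$, write $Z(\bm w)=\{a\in[1:m]:w_a=0\}$. Set
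\[
Q_0=|\F|\,|\V|^{nM},\qquad
N=\left\lfloor\frac{Q}{Q_0|\mathcal W|}\right\rfloor,\qquad
E=|\F|\,N(\rho-1)^m.
\]
Since $|\V|^{nM}\ge|\F|^{8M}$ and $|\mathcal W|\le|\F|^M$, condition~\eqref{eq:param} gives $N\ge x_0|\F|^3\ge x_0(Kn)^3$. By Lemma~\ref{lem:prime}, there is a prime $P$ with $E\le P\le E+E^{2/3}$. Note that $P>n$.

We regard $\F\times\V^{n\times M}\times[1:\lfloor Q/Q_0\rfloor]$ as a subset of $\Sigma_Q$, in a way that does not depend on $m$ or $\mathcal W$. We also regard $\mathcal W\times[1:N]$ as a subset of $[1:\lfloor Q/Q_0\rfloor]$, and the set $\F\times[1:N]\times(\F_\rho^*)^m$, which has size $E$, as a subset of $\F_P$.

\begin{definition}\label{def:config}
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item Distinct labels $\ell_1,\ldots,\ell_n\in\F$.
\item Pairs $(\bm w_i,\nu_i)\in\mathcal W\times[1:N]$ for $i\in[1:n]$.
\item Polynomials $f_{i,a}\in\V[z]_{<k}$ for $i\in[1:n]$ and $a\in[1:M]$. The coefficient of $z^{k-1}$ in $f_{i,a}$ is denoted by $\bm h_{i,a}$. For $a\le m$, we require that $\bm h_{i,a}\in\mathcal H$ if and only if $a\in Z(\bm w_i)$.
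\item Scalars $\lambda_{i,a}\in\F_\rho^*$ for $i\in[1:n]$ and $a\in Z(\bm w_i)$.
\end{enumerate}
Set $\bm u_{i,a}=\bm u(\bm h_{i,a},\lambda_{i,a})$ if $a\in Z(\bm w_i)$, and $\bm u_{i,a}=\bm0$ otherwise. The sequence $\bm x\in\Sigma_Q^n$ of the configuration has symbols
\begin{equation}\label{eq:symbol}
x_j=\Bigl(\ell_j,\ \bigl(f_{i,a}(\ell_j)+\bm u_{i,a}\ind_{\{j=i\}}\bigr)_{i\in[1:n],\,a\in[1:M]},\ (\bm w_j,\nu_j)\Bigr).
\end{equation}
\end{definition}

When symbol $i$ is deleted, the tests will reveal $Z(\bm w_i)$. The label $\ell_i$, the number $\nu_i$, the nonzero coordinates of $\bm w_i$, and the scalars $\lambda_{i,a}$ will be lost. Let $\bm w_i^*\in(\F_\rho^*)^m$ be obtained from $\bm w_i$ by replacing each zero coordinate $a$ with $\lambda_{i,a}$. The lost data are then collected in
\[
e_i=(\ell_i,\nu_i,\bm w_i^*)\in\F_P.
\]
The range of $e_i$ does not depend on $Z(\bm w_i)$, so an ordinary erasure code can protect it.

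\begin{construction}\label{cons:basic}
For $\bm s=(s_0,\ldots,s_{t-1})\in\F_P^t$, let $\mathcal D(m,\mathcal W,\bm s)$ consist of the sequences of all configurations satisfying
\begin{equation}\label{eq:syndrome}
\sum_{i=1}^n i^{b}e_i=s_b\quad\text{in }\F_P\qquad(b\in[0:t-1]).
\end{equation}
\end{construction}

\subsection{Decoding}
Suppose that $\bm x_S$ is received, where $|S|=k$. For each pair $(i,a)$, interpolate the values with index $(i,a)$ in the received symbols at the received labels. Let $\bm R_{i,a}$ be the coefficient of $z^{k-1}$ in the result. This computation does not use $S$, $m$, or $\mathcal W$.

\begin{lemma}\label{lem:test}
For $a>m$, we have $\bm R_{i,a}=\bm h_{i,a}$. For every $i\in[1:n]$,
\[
\{a\in[1:m]:\bm R_{i,a}\in\mathcal H\}=
\begin{cases}
\varnothing,& i\in S,\\
Z(\bm w_i),& i\notin S.
\end{cases}
\]
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:lagrange} and~\eqref{eq:symbol},
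\begin{equation}\label{eq:R}
\bm R_{i,a}=
\begin{cases}
\bm h_{i,a}+\mu_i\bm u_{i,a},& i\in S,\\
\bm h_{i,a},& i\notin S.
\end{cases}
\end{equation}
Since $\bm u_{i,a}=\bm0$ for $a>m$, the first claim follows. The case $i\notin S$ of the second claim is the requirement in Definition~\ref{def:config}. Now let $i\in S$ and $a\le m$. If $a\notin Z(\bm w_i)$, then $\bm R_{i,a}=\bm h_{i,a}\notin\mathcal H$. If $a\in Z(\bm w_i)$, then $\bm R_{i,a}\notin\mathcal H$ by Lemma~\ref{lem:tangent}.
\end{IEEEproof}

\begin{theorem}\label{thm:decode}
For a configuration satisfying~\eqref{eq:syndrome} and a set $S$ of size $k$, the subsequence $\bm x_S$ determines both $S$ and the configuration. In particular, $\mathcal D(m,\mathcal W,\bm s)$ is a locating $t$-deletion-correcting code, and distinct configurations give distinct codewords.
\end{theorem}
\begin{IEEEproof}
Compute all $\bm R_{i,a}$. Every $Z(\bm w_i)$ is nonempty, so Lemma~\ref{lem:test} gives $S$. It also gives $Z(\bm w_i)$ for each $i\notin S$. The original position of every received symbol is now known.

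For $i\in S$, read $\ell_i$, $\bm w_i$, and $\nu_i$ from $x_i$, and compute $\mu_i$ from the received labels. For each $a\in Z(\bm w_i)$, equation~\eqref{eq:R} and Lemma~\ref{lem:tangent} give $\bm h_{i,a}$ and $\lambda_{i,a}$. Thus $e_i$ and all $\bm u_{i,a}$ are known for $i\in S$. These are the only perturbations present in $\bm x_S$. Subtracting them and interpolating gives $f_{i,a}$ for all $i\in[1:n]$ and $a\in[1:M]$.

The equations~\eqref{eq:syndrome} now form a Vandermonde system in the $t$ unknowns $e_i$ with $i\notin S$. It is nonsingular because $P>n$. Finally, for $i\notin S$, the value $e_i$ and the set $Z(\bm w_i)$ give $\ell_i$, $\nu_i$, $\bm w_i$, and the scalars $\lambda_{i,a}$.
\end{IEEEproof}

We will use two choices of $\mathcal W$, the vectors with at least one zero and the vectors with exactly one zero. Both sets can be ranked and unranked lexicographically in polynomial time. Given the parameters of the code, the decoder therefore runs in time polynomial in $n$ and $\log Q$, with an exponent independent of $t$.

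\subsection{Cardinality and Redundancy}

\begin{lemma}\label{lem:count}
Under~\eqref{eq:param}, there is $\bm s\in\F_P^t$ such that
\[
|\mathcal D(m,\mathcal W,\bm s)|\ge\Bigl(1-\frac2K\Bigr)Q^k\Bigl(1-\frac1\rho\Bigr)^{mn}\left(\frac{|\mathcal W|}{(\rho-1)^m}\right)^t.
\]
\end{lemma}
\begin{IEEEproof}
The labels can be chosen in at least $|\F|^n\bigl(1-\binom n2/|\F|\bigr)\ge|\F|^n\bigl(1-\frac1{2K}\bigr)$ ways, and the pairs $(\bm w_i,\nu_i)$ in $(N|\mathcal W|)^n$ ways. Fix $i$ and $a\le m$. If $a\in Z(\bm w_i)$, there are $(\rho-1)|\V|/\rho$ choices for $(\bm h_{i,a},\lambda_{i,a})$. Otherwise, there are equally many choices for $\bm h_{i,a}$. All other coefficients of the polynomials are free. The number of configurations is therefore at least
\[
\Bigl(1-\frac1{2K}\Bigr)\bigl(|\F|\,N|\mathcal W|\bigr)^n|\V|^{knM}\Bigl(1-\frac1\rho\Bigr)^{mn}.
\]
Some syndrome is shared by at least a fraction $P^{-t}$ of them. Since $E\ge N\ge(Kn)^3$, we have $P^{-t}\ge E^{-t}(1-tE^{-1/3})\ge E^{-t}(1-1/K)$. By Theorem~\ref{thm:decode} and the definition of $E$, the corresponding code has size at least
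\[
\Bigl(1-\frac3{2K}\Bigr)\bigl(Q_0N|\mathcal W|\bigr)^k\Bigl(1-\frac1\rho\Bigr)^{mn}\left(\frac{|\mathcal W|}{(\rho-1)^m}\right)^t.
\]
Finally, $Q_0N|\mathcal W|\ge Q(1-1/N)$ and $(1-1/N)^k\ge1-\frac1{2K}$.
\end{IEEEproof}

\begin{theorem}\label{thm:general}
Let $M$ be the least positive integer with $(1-1/\rho)^M\le k/n$. Then $M\le\rho t/k+1$. If~\eqref{eq:param} holds, there is a locating $t$-deletion-correcting code in $\Sigma_Q^n$ of size at least
\[
\Bigl(1-\frac2K\Bigr)\Bigl(1-\frac1\rho\Bigr)^k\frac1{\sqrt{8t}}\cdot\frac{Q^k}{\binom nt}.
\]
\end{theorem}
\begin{IEEEproof}
The bound on $M$ follows from $\ln\frac\rho{\rho-1}\ge1/\rho$ and $\ln(n/k)\le t/k$. Take $m=M$, and let $\mathcal W$ consist of all vectors with at least one zero. With $\pi=(1-1/\rho)^m$, we have $|\mathcal W|/(\rho-1)^m=(1-\pi)/\pi$. Lemma~\ref{lem:count} therefore gives a code of size at least $(1-2/K)Q^k\pi^k(1-\pi)^t$. By the choice of $M$, we have $\pi\ge(1-1/\rho)k/n$ and $1-\pi\ge t/n$. Lemma~\ref{lem:binom} completes the proof.
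\end{IEEEproof}

A large $\rho$ makes the tuning precise, while a small $\rho$ keeps the symbols short.

\begin{corollary}\label{cor:general}
Let $1\le t\le(1-\eta)n$.
\begin{enumerate}
\item If $\log Q=\omega(nt\log n)$, there are locating codes of size at least $(1-o(1))(8t)^{-1/2}Q^k/\binom nt$.
\item If $\log Q\ge n2^{5\sqrt{\log n}}$, there are locating codes of size at least $2^{-O(n2^{-\sqrt{\log n}})}Q^k/\binom nt$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For 1), take $D=2$, and let $\rho$ be a power of two with $Kn\le\rho<2Kn$. Then $|\V|=\rho^8$, $M\le2Kt/\eta+1$, and $(1-1/\rho)^k\ge1-1/K$. Condition~\eqref{eq:param} holds once $\log Q$ exceeds a quantity that is $O(Knt\log(Kn))$. We can therefore let $K$ tend to infinity slowly.

For 2), take $K=4$, $g=\lceil\sqrt{\log n}\,\rceil$, $\rho=2^g$, and $D=3g$. Then $|\F|\ge n^3\ge4n^2$ for $n\ge4$. Also, $\log|\V|=9g^32^{3g-1}$ and $M\le2^g/\eta+1$. Hence $2nM\log|\V|=O(ng^32^{4g})$, and~\eqref{eq:param} holds for large $n$. The claim follows from $(1-1/\rho)^k\ge4^{-n/\rho}$.
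\end{IEEEproof}

\section{Construction of Asymptotically Perfect Codes}\label{sec:perfect}
The factor of order $\sqrt t$ in Theorem~\ref{thm:general} has a simple source. In a uniformly random received word, the number of positions that test as deleted is binomial, and only the words in which it equals $t$ are used. We remove this loss by letting $m$ vary with the codeword. The decoder reads the levels in order and stops just before the number of values in $\mathcal H$ exceeds $t$.

\subsection{Code Construction}
Let $K\ge7$, $D=2$, and $M=4K^2t+1$. Let $\rho$ be a power of two with $Kn\le\rho<2Kn$. Then~\eqref{eq:param} holds if
\begin{equation}\label{eq:Qperfect}
Q\ge x_0(2Kn)^{80K^2nt}.
\end{equation}
For $m\in[1:M-1]$, let $\mathcal W_m$ consist of the vectors in $\F_\rho^m$ with exactly one zero, and let $\bm s_m$ be a syndrome given by Lemma~\ref{lem:count}.

\begin{construction}\label{cons:perfect}
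Let $\mathcal D_m$ consist of the codewords of $\mathcal D(m,\mathcal W_m,\bm s_m)$ for which $\bm h_{i,m+1}\in\mathcal H$ for at least one $i\in[1:n]$. Define $\mathcal D^*=\bigcup_{m=1}^{M-1}\mathcal D_m$.
\end{construction}

\subsection{Decoding}
\begin{theorem}\label{thm:decodeperfect}
The sets $\mathcal D_m$ are pairwise disjoint, and $\mathcal D^*$ is a locating $t$-deletion-correcting code.
\end{theorem}
\begin{IEEEproof}
Let $\bm x\in\mathcal D_m$, and suppose that $\bm x_S$ is received. The values $\bm R_{i,a}$ can be computed without knowing $m$. Let $\zeta(b)$ be the number of pairs $(i,a)$ with $a\le b$ and $\bm R_{i,a}\in\mathcal H$. Each $Z(\bm w_i)$ is a singleton, so Lemma~\ref{lem:test} gives $\zeta(m)=t$. The same lemma gives $\bm R_{i,m+1}=\bm h_{i,m+1}$ for all $i$, and hence $\zeta(m+1)>t$. Thus $m$ is the largest $b$ with $\zeta(b)\le t$, and it is determined by $\bm x_S$. Theorem~\ref{thm:decode} now recovers $S$ and $\bm x$.
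\end{IEEEproof}

\subsection{Cardinality and Redundancy}
\begin{theorem}\label{thm:perfect}
Under~\eqref{eq:Qperfect},
\[
|\mathcal D^*|\ge\Bigl(1-\frac7K\Bigr)\frac{t!}{n^t}\,Q^k
\ge\Bigl(1-\frac7K\Bigr)\Bigl(1-\frac{t^2}{2n}\Bigr)\frac{Q^k}{\binom nt}.
\]
\end{theorem}
\begin{IEEEproof}
Set $\gamma=n\ln\frac\rho{\rho-1}$, so that $(1-1/\rho)^n=e^{-\gamma}$. We have $\frac1{2K}\le\frac n\rho\le\gamma\le\frac n{\rho-1}\le\frac2K$. The coefficients $\bm h_{i,m+1}$ are unconstrained in Construction~\ref{cons:basic} and do not enter~\eqref{eq:syndrome}. Therefore $\mathcal D_m$ contains exactly a fraction $1-e^{-\gamma}$ of $\mathcal D(m,\mathcal W_m,\bm s_m)$. Since $|\mathcal W_m|=m(\rho-1)^{m-1}$, Lemma~\ref{lem:count} gives
\[
|\mathcal D^*|\ge\Bigl(1-\frac2K\Bigr)\frac{Q^k(1-e^{-\gamma})}{(\rho-1)^t}\sum_{m=1}^{M-1}m^te^{-\gamma m}.
\]
For $y\in[m-1,m]$, we have $m^te^{-\gamma m}\ge e^{-\gamma}y^te^{-\gamma y}$. The probability density $\gamma^{t+1}y^te^{-\gamma y}/t!$ on $[0,\infty)$ has mean $(t+1)/\gamma\le4Kt=(M-1)/K$. By Markov's inequality,
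\[
\sum_{m=1}^{M-1}m^te^{-\gamma m}\ge e^{-\gamma}\int_0^{M-1}y^te^{-\gamma y}\,dy
\ge\Bigl(1-\frac1K\Bigr)\frac{e^{-\gamma}\,t!}{\gamma^{t+1}}.
\]
Now $(\rho-1)\gamma\le n$ and $e^{-\gamma}(1-e^{-\gamma})/\gamma\ge e^{-2\gamma}\ge1-4/K$. This proves the first inequality. The second follows from $\binom nt\,t!/n^t=\prod_{j=0}^{t-1}(1-j/n)\ge1-t^2/(2n)$.
\end{IEEEproof}

We can now state the result for sequences.

\begin{theorem}\label{thm:oned}
Let $1\le t\le(1-\eta)n$.
\begin{enumerate}
\item If $\log Q=\omega(nt\log n)$ and $t=o(\sqrt n)$, then $\Gamma_Q(n,t)=o(1)$.
\item If $\log Q=\omega(nt\log n)$, then $-o(1)\le\Gamma_Q(n,t)\le\frac12\log(8t)+o(1)$.
\item If $\log Q\ge n2^{5\sqrt{\log n}}$, then $-o(1)\le\Gamma_Q(n,t)\le O(n2^{-\sqrt{\log n}})$.
\end{enumerate}
The upper bounds are achieved by locating codes that can be decoded in time polynomial in $n$ and $\log Q$.
\end{theorem}
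\begin{IEEEproof}
The lower bounds follow from Corollary~\ref{cor:lower}. In 1), condition~\eqref{eq:Qperfect} allows $K$ to tend to infinity slowly, and Theorem~\ref{thm:perfect} gives the upper bound. The upper bounds in 2) and 3) are Corollary~\ref{cor:general}.
\end{IEEEproof}

\begin{remark}
Taking $Q=q^b$ gives results for row deletions in $n\times b$ arrays over any fixed alphabet. For example, fix $\delta\in(0,1)$ and let $b=\lceil n2^{5\sqrt{\log n}}\rceil=n^{1+o(1)}$. The minimum redundancy of binary $n\times b$ arrays correcting $t=\lfloor\delta n\rfloor$ row deletions is then $tb+H(\delta)n+o(n)$ bits. The greedy bound has $2H(\delta)n$ as its second term.
\end{remark}

\section{Construction of Criss-Cross Codes}\label{sec:array}
To apply these codes to an array, each surviving row must yield a symbol that does not depend on which columns were deleted. We use labels a second time. Every entry carries a label, and every row is the evaluation of a polynomial at the labels of its entries. This polynomial can be read from any $k_c$ entries of the row, whatever their positions. The columns are treated in the same way.

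\subsection{Code Construction}
Let $1\le t_r,t_c\le n-1$ and $K\ge4$, and assume that
\begin{equation}\label{eq:q}
q\ge x_0^3(Kn^2)^9.
\end{equation}
By Lemma~\ref{lem:prime}, there is a prime $p$ with $q^{1/3}(1-q^{-1/9})\le p\le q^{1/3}$. In particular, $p\ge q^{1/3}/2\ge q^{1/4}$ and $p>n$. We regard $\F_p^3$ as a subset of $\Sigma_q$.

Let $\mathcal R\subseteq\F_p^{n\times n}$ be the product Reed--Solomon code of the arrays $(\phi(i,j))_{i,j\in[1:n]}$, where $\phi$ has degree less than $k_r$ in its first variable and less than $k_c$ in its second. It has $p^{k_rk_c}$ codewords, and a member of a given coset of $\mathcal R$ is determined by any $k_r\times k_c$ subarray at known positions. At most a fraction $n^4/(2p)\le1/K$ of all arrays have a repeated entry. By averaging, some coset of $\mathcal R$ contains a set $\mathcal L$ of at least $(1-1/K)p^{k_rk_c}$ arrays with distinct entries.

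Let $\mathcal D_r$ be a locating $t_r$-deletion-correcting code of length $n$ over the alphabet $\F_p[z]_{<k_c}$, which has size $p^{k_c}$. Let $\mathcal D_c$ be a locating $t_c$-deletion-correcting code of length $n$ over $\F_p[z]_{<k_r}$.

\begin{construction}\label{cons:array}
Let $\mathcal C$ consist of the arrays $\bm X$ with entries
\[
X_{i,j}=\bigl(L_{i,j},\ F_i(L_{i,j}),\ G_j(L_{i,j})\bigr),
\]
where $\bm L\in\mathcal L$, $(F_1,\ldots,F_n)\in\mathcal D_r$, and $(G_1,\ldots,G_n)\in\mathcal D_c$.
\end{construction}

\subsection{Decoding}
\begin{theorem}\label{thm:decodearray}
The set $\mathcal C$ is a $(t_r,t_c)$-criss-cross deletion-correcting code of size $|\mathcal L||\mathcal D_r||\mathcal D_c|$. Its decoder also finds the deleted rows and columns.
\end{theorem}
\begin{IEEEproof}
Suppose that $\bm X_{S,T}$ is received. The row that was originally at position $i\in S$ contains the values of $F_i$ at $k_c$ distinct labels, together with these labels. Interpolating in each received row therefore gives the subsequence $(F_i)_{i\in S}$. The decoder of $\mathcal D_r$ returns $S$ and $(F_1,\ldots,F_n)$. In the same way, the received columns give $T$ and $(G_1,\ldots,G_n)$. The positions of the subarray $\bm L_{S,T}$ are now known, so it determines $\bm L$. We have recovered all three components of the codeword, which proves both the correction property and the formula for the size.
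\end{IEEEproof}

\subsection{Cardinality and Redundancy}
\begin{theorem}\label{thm:main}
Let $t_r,t_c\ge1$ and $t=\max\{t_r,t_c\}\le(1-\eta)n$. Write $\Gamma=\Gamma_q(n,t_r,t_c)$.
\begin{enumerate}
\item If $\log q=\omega(t\log n)$ and $t=o(\sqrt n)$, then $\Gamma=o(1)$.
\item If $\log q=\omega(t\log n)$, then $-o(1)\le\Gamma\le\frac12\log(64\,t_rt_c)+o(1)$.
\item If $\log q\ge2^{6\sqrt{\log n}}$, then $-o(1)\le\Gamma\le O(n2^{-\sqrt{\log n}})$.
\end{enumerate}
The upper bounds are achieved by codes that can be decoded in time polynomial in $n$ and $\log q$.
\end{theorem}
\begin{IEEEproof}
The lower bounds follow from Corollary~\ref{cor:lower}. For the upper bounds, write $|\mathcal D_r|=\beta_rp^{k_rk_c}/\binom n{t_r}$ and $|\mathcal D_c|=\beta_cp^{k_rk_c}/\binom n{t_c}$. By~\eqref{eq:q},
\[
p^{3k_rk_c}\ge q^{k_rk_c}\bigl(1-3n^2q^{-1/9}\bigr)\ge q^{k_rk_c}\Bigl(1-\frac3K\Bigr).
\]
Theorem~\ref{thm:decodearray} then gives
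\begin{equation}\label{eq:product}
|\mathcal C|\ge\Bigl(1-\frac4K\Bigr)\beta_r\beta_c\,\frac{q^{k_rk_c}}B.
\end{equation}
In all three cases $\log q=\omega(\log n)$, so~\eqref{eq:q} holds with $K=n$ for large $n$. The alphabets of $\mathcal D_r$ and $\mathcal D_c$ have logarithm at least $\frac14\eta n\log q$. This is $\omega(nt\log n)$ in cases 1) and 2), and it is at least $n2^{5\sqrt{\log n}}$ for large $n$ in case 3). Choose $\mathcal D_r$ and $\mathcal D_c$ by the corresponding part of Theorem~\ref{thm:oned} and apply~\eqref{eq:product}. Apart from the two component decoders, decoding uses only interpolation over $\F_p$.
\end{IEEEproof}

\begin{corollary}\label{cor:constant}
Fix $t_r,t_c\ge1$ and $\epsilon>0$. There is a constant $C$ such that, for all sufficiently large $n$ and all $q\ge n^C$,
\[
1-\epsilon\le\frac{n^{t_r+t_c}A_q(n,t_r,t_c)}{t_r!\,t_c!\,q^{(n-t_r)(n-t_c)}}\le1+\epsilon.
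\]
In particular, for $q=n^{\omega(1)}$ the minimum redundancy in bits is
\[
\bigl((t_r+t_c)n-t_rt_c\bigr)\log q+(t_r+t_c)\log n-\log(t_r!\,t_c!)+o(1).
\]
\end{corollary}
\begin{IEEEproof}
Since $B=(1+o(1))n^{t_r+t_c}/(t_r!t_c!)$, the upper bound follows from Corollary~\ref{cor:lower}. For the lower bound, fix $K\ge\max\{7,19/\epsilon\}$. If $C$ is large in terms of $K,t_r,t_c$, then~\eqref{eq:q} holds, and so does~\eqref{eq:Qperfect} for both component alphabets. Theorem~\ref{thm:perfect} and~\eqref{eq:product} show that the ratio is at least $1-18/K-o(1)$.
\end{IEEEproof}

\begin{corollary}\label{cor:linear}
Fix $\delta_r,\delta_c\in(0,1)$, and let $t_r=\lfloor\delta_rn\rfloor$ and $t_c=\lfloor\delta_cn\rfloor$. If $\log q\ge2^{6\sqrt{\log n}}$, the minimum redundancy in bits is
\[
(n^2-k_rk_c)\log q+\bigl(H(\delta_r)+H(\delta_c)\bigr)n+o(n).
\]
\end{corollary}
\begin{IEEEproof}
Use part 3) of Theorem~\ref{thm:main} and $\log\binom n{\lfloor\delta n\rfloor}=H(\delta)n+O(\log n)$.
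\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
Over large alphabets, locating row and column deletions costs essentially the logarithm of the number of deletion patterns, and not twice that amount. This holds up to $o(1)$ bits for $o(\sqrt n)$ deletions, and up to $O(\log n)$ bits for a constant fraction of deletions.

Three questions remain. First, our tests need at least $n\log n$ bits in each row, so square arrays over a fixed alphabet fall short by at least a logarithmic factor. The constant term asked for in~\cite{li2026} is still open there. Second, we do not know whether the factor of order $\sqrt{t_rt_c}$ in Theorem~\ref{thm:main} is necessary for larger numbers of deletions. Third, the syndromes and the coset of $\mathcal R$ are chosen by averaging, and we have not given an efficient encoder of the same size.

\end{document}
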